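\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=2.4cm]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\homeo}{\mathsf{Homeo}}
\DeclareMathOperator{\LO}{\mathsf{LO}}
\DeclareMathOperator{\fix}{\mathsf{Fix}}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\TT}{\mathsf{T}}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\emptyset}{\varnothing}

\title[Groups acting minimally on their space of left-orders]{On finitely generated groups acting minimally on their space of left-orders}
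\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every countable left-orderable group embeds in a finitely generated group whose action on its space of left-orders is minimal. This answers a question of Navas.

\smallskip

{\noindent\footnotesize \textbf{MSC\textup{2020}:} Primary 37C85, 20F60, 37B05. Secondary 37E05, 20E06.}
\end{abstract}

\maketitle

A total order $\prec$ on a group $G$ is a \emph{left-order} if $g\prec h$ implies $fg\prec fh$ for all $f,g,h\in G$. Identifying $\prec$ with its positive cone $P_\prec=\{g\in G:g\succ\id\}$ turns the set $\LO(G)$ of left-orders into a compact, totally disconnected space. The sets $\{\prec\,:F\subset P_\prec\}$, with $F\subset G$ finite, form a basis of its topology. The group $G$ acts on $\LO(G)$ by conjugating positive cones. This action is \emph{minimal}, meaning that all orbits are dense, exactly when each finite set contained in one positive cone has a conjugate in every positive cone.

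The existence of one dense orbit is known for nonabelian free groups (Clay \cite{Clay}, Rivas \cite{Rivas}) and for hyperbolic surface groups (Alonso, Brum and Rivas \cite{ABR}). Clay also found a countable group for which the action is minimal, but it is not finitely generated. Whether a non-trivial finitely generated example exists is Question~6 in Navas's list \cite{Navas}. Two results come close. Mann and Triestino \cite{MT} proved that for the fundamental group of the Brieskorn sphere $\Sigma(2,3,7)$ the space of left-orders splits into two minimal components, distinguished by the sign of a central element. Brum, Matte Bon, Rivas and Triestino \cite{BMRT} constructed finitely generated groups acting minimally on their Deroin space, a quotient of the space of left-orders. As they point out, their groups do not act minimally on the space of left-orders itself.

In this note we answer the question, and show that the examples can contain any prescribed countable left-orderable subgroup.

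\begin{thm}\label{t.main}
Every countable left-orderable group embeds in a finitely generated left-orderable group $G$ whose action on $\LO(G)$ is minimal. Moreover, $G$ can be chosen so that $\LO(G)$ is a Cantor set and every non-trivial action of $G$ on the line by orientation-preserving homeomorphisms is faithful.
\end{thm}

There are continuum many finitely generated left-orderable groups (see for instance \cite{HL}), and a countable group contains only countably many of them. So the theorem gives continuum many pairwise non-isomorphic examples.

As in \cite{MT}, we study orders through actions on the line, and the proof rests on a rigidity theorem for such actions, which we take from \cite{BMRT}. The group of \cite{MT} has cyclic point stabilizers, so that all its orders can be read off from one action. We have no such control here. Instead, we obtain $G$ from a sequence of epimorphisms between amalgamated products, each of which deals with one finite subset. This scheme is modelled on the folding sequences of Dunwoody \cite{Dunwoody}, as used by Minasyan \cite{Minasyan}. The way we recover many homeomorphisms from a single one by commutators is in the tradition of the embedding theorem of B.\,H. and H.~Neumann \cite{NN}.

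Unless otherwise specified, an \emph{action} is an action on $\R$ by orientation-preserving homeomorphisms. Let $F$ be a finite non-empty subset of a group $\Pi$. We say that $F$ is \emph{positive} at a point $y$, for a given action, if $f(y)>y$ for all $f\in F$. We call $F$
\begin{itemize}
\item \emph{admissible} if it is positive at some point, for some action of $\Pi$;
\item \emph{unavoidable} if, for every action of $\Pi$, the orbit of every point which is not a global fixed point contains a point at which $F$ is positive;
\item \emph{settled} if it is unavoidable or not admissible.
\end{itemize}
The image of a settled set in any quotient of $\Pi$ is settled.

\begin{rem}\label{r.settled}
Let $G$ be a non-trivial countable left-orderable group in which all finite non-empty subsets are settled. Then $G$ acts minimally on $\LO(G)$. Indeed, every left-order $\prec$ has a \emph{dynamical realization}, that is, an action with a base point $p$ such that $P_\prec=\{g:g(p)>p\}$ (see \cite{DNR}). A finite set $F$ contained in some positive cone is therefore admissible, hence unavoidable. In the dynamical realization of any other left-order $\prec'$, with base point $p'$, the set $F$ is then positive at some point $g(p')$, which means that $F\subset gP_{\prec'}g^{-1}$. Taking $F=\{f\}$, we also see that no element $f\neq\id$ lies in the kernel of a non-trivial action.
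\end{rem}

We now describe the group in which the construction takes place. Let $D$ be the infinite dihedral group generated by $x\mapsto x+1$ and $x\mapsto -x$. It acts on $\R$ with fundamental domain $[0,1/2]$. Let $X$ be the subshift over the alphabet $\{\mathtt a^{\pm1},\mathtt b^{\pm1}\}$ defined by the primitive substitution
\[
\mathtt a\mapsto \mathtt{ab}\mathtt a^{-1}\mathtt b^{-1}\mathtt a,\qquad \mathtt b\mapsto \mathtt{ba}\mathtt b^{-1}\mathtt a^{-1}\mathtt b,
\]
extended to the inverse letters by formal inversion. The shift $\varphi$ is minimal on $X$. The words in $X$ are reduced, and $X$ is invariant under the involution $\sigma$ which reads a word backwards and inverts its letters. As the words are reduced, $\sigma$ preserves no $\varphi$-orbit, and in particular $X$ is infinite. We let $x\mapsto x+1$ act on $X$ as $\varphi^{-1}$, and $x\mapsto -x$ as $\sigma$. This is a free action of $D$ on a Cantor set, and the subgroup of translations acts minimally. Every subgroup of order two has a clopen fundamental domain in $X$.

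Let $\HH$ be the group of families $g=(g_\xi)_{\xi\in X}$ in $\homeo_+(\R)$ such that $g_{d\xi}=dg_\xi d^{-1}$ for all $d\in D$, and such that $\xi\mapsto g_\xi|_L$ is locally constant for every compact interval $L$. We also view $g$ as a homeomorphism of $X\times\R$ commuting with the diagonal action of $D$. Groups of this kind were introduced in \cite{HL,MBT,LBMB}. By compactness, each family $(g_\xi)$ is uniformly equicontinuous, and $\|g-g'\|=\sup_{\xi,x}|g_\xi(x)-g'_\xi(x)|$ is finite. By minimality, $g\mapsto g_\xi$ is injective for every $\xi$, so $\HH$ is left-orderable.

Any $f\in\homeo_+([0,1/2])$ extends to a homeomorphism of $\R$ commuting with $D$, and so defines a \emph{constant} element $f^X\in\HH$. A \emph{box} is a product $E\times L$, with $E\subset X$ clopen and $L$ a compact interval, whose $D$-translates are pairwise disjoint. Given $L$, the product $E\times L$ is a box as soon as $E$ is small enough. If $f\in\homeo_+(\R)$ is supported in $L$, the \emph{box element} $f^E\in\HH$ acts as $\id\times f$ on $E\times L$, and trivially outside $D(E\times L)$. A homeomorphism is \emph{dyadic PL} if it has a discrete set of breakpoints, all dyadic rationals, and its pieces have the form $x\mapsto 2^nx+r$ with $n\in\Z$ and $r\in\Z[1/2]$.

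\begin{thm}[Brum, Matte Bon, Rivas and Triestino \cite{BMRT}]\label{t.rigid}
There is a finitely generated subgroup $\TT\le\HH$ with the following properties.
\begin{enumerate}
\item It contains every $g\in\HH$ such that all the maps $g_\xi$ are dyadic PL.
\item For every action of $\TT$ without global fixed points, there are $\xi\in X$ and a continuous non-decreasing surjection $h:\R\to\R$ such that $h\circ t=t_\xi\circ h$ for all $t\in\TT$.
\end{enumerate}
\end{thm}

This is the group denoted by $\mathcal T(\varphi,\sigma)$ in \cite{BMRT}. It is defined like the group in (1), except that certain isolated accumulation points of breakpoints are allowed. The main result of \cite{BMRT} is that it is finitely generated and that its Deroin space is the suspension flow of $(X,\varphi)$, so that each of its actions without global fixed points is positively semi-conjugate to the action on a line $\{\xi\}\times\R$. By (1), the action on such a line is minimal, which makes the semi-conjugacy continuous and onto. For an arbitrary action of $\TT$, we will apply the theorem on each connected component of $\R\setminus\fix(\TT)$.

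We will also need a standard fragmentation property.

\begin{lem}\label{l.frag}
Let $\mu=2^{-n}$ with $n\geq2$. Every $g\in\HH$ with $\|g-\id\|<\mu/8$ can be written as $g_1g_2$, where each $g_i$ is a finite product of box elements $f^E$ such that the sets $D(E\times L)$ are pairwise disjoint, each $L$ is an interval of length less than $\mu$ with dyadic endpoints, and $f$ is compactly supported in the interior of $L$. Moreover, the box elements generate $\HH$.
\end{lem}

\begin{proof}
Let $(g_1)_\xi$ be equal to $g_\xi$ on the $\mu/8$-neighborhood of $\mu\Z$, to the identity on the $\mu/8$-neighborhood of $\mu\Z+\mu/2$, and affine in between. Then $g_1\in\HH$, and $g_2=g_1^{-1}g$ is trivial on the $\mu/8$-neighborhood of $\mu\Z$. Thus each $g_i$ is trivial near the endpoints of a $D$-invariant subdivision of $\R$ into intervals of length $\mu$. For one interval in each $D$-orbit, take a clopen fundamental domain in $X$ for its stabilizer, and partition it into clopen sets on which the restriction of $g_i$ to the interval is constant. This gives the box elements. Finally, for any $g\in\HH$ the elements $g^{(s)}=(1-s)\id+sg$, $s\in[0,1]$, belong to $\HH$ and satisfy $\|g^{(s')}(g^{(s)})^{-1}-\id\|=|s'-s|\,\|g-\id\|$. So $g$ is a product of elements close to the identity.
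\end{proof}

The edge groups of our amalgams will have wandering intervals in a strong sense. For a subgroup $C\le\HH$, let $\widehat C\le\homeo(\R)\times C$ be generated by the pairs $(d,\id)$ and $(c_\xi,c)$, where $d\in D$, $c\in C$ and $\xi\in X$. It acts on $\R$ through the first coordinate, and we call the second coordinate the \emph{label}. An open set $U\subset(0,1/2)$ is \emph{$C$-free} if
\[
(f,c)\in\widehat C,\quad x\in U,\quad f(x)\in U\qquad\Longrightarrow\qquad f(x)=x\ \text{ and }\ c=\id.
\]
Open subsets of $C$-free sets are $C$-free, and $(0,1/2)$ is free for the trivial group.

\begin{rem}\label{r.bend}
Let $J$ be a $C$-free interval. If $(f,c)\in\widehat C$ and $f(J)$ meets $J$, then $f$ is the identity on the interval $J\cap f^{-1}(J)$, hence on all of $J$ by continuity. Given $\psi\in\homeo_+(J)$, we can therefore define a homeomorphism $\widehat\psi$ as $f\psi f^{-1}$ on each such translate $f(J)$, and as the identity elsewhere. It is a constant element of $\HH$ which centralizes $C$. If $U\supset J$ is $C$-free, then $\widehat\psi$ is trivial on $U\setminus J$. We call $\widehat\psi$ a \emph{bending}.
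\end{rem}

For $g\in\HH$, consider the union of graphs $\Gr(g)=\{(x,g_\xi(x)):x\in\R,\ \xi\in X\}$, which is invariant under the diagonal action of $D$ on $\R^2$. We say that $g$ is \emph{coded} in an open set $V\subset(0,1/2)$ if there is a partition of $\Gr(g)$ into $D$-invariant sets $\Gr^-$ and $\Gr^+$ such that the map sending $(x,y)\in\Gr^-$ to $x$, and $(x,y)\in\Gr^+$ to $y$, is injective and takes values in $DV$. The image of a pair under this map is its \emph{owner}. In this situation $g_\xi(\R\setminus DV)\subset DV$ for all $\xi$, and for every constant element $\chi$ the conjugate $\chi g\chi^{-1}$ is coded in $\chi(V)$. The next lemma is a form of the ping-pong lemma.

\begin{lem}\label{l.pingpong}
Let $U$ be $C$-free, and let $g_1,\dots,g_m$ be coded in pairwise disjoint open subsets $V_1,\dots,V_m$ of $U$. Then every open set $U'\subset U$ disjoint from all the $V_i$ is $\langle C,g_1,\dots,g_m\rangle$-free.
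\end{lem}

\begin{proof}
By induction, it is enough to treat one element $g$, coded in $V$. Consider a path between two points of $U'$, made of moves by elements of $\widehat C$ and of \emph{steps}, by which we mean moves by elements $(g_\xi,g)^{\pm1}$. We must show that the endpoints agree and that the total label is trivial. We may assume that the number of steps is minimal among paths with the same endpoints and total label. If there is no step, we are done because $U$ is $C$-free.

Otherwise, each step runs along a pair in $\Gr(g)$, either \emph{towards} its owner or \emph{away from} it. The $\widehat C$-orbit of a point of $U'$ misses $DV$. So the first step runs towards its owner, and the last one runs away from its owner. Hence some step towards an owner $z$ is followed by a move by an element of $\widehat C$ from $z$ to a point $z'$, and then by a step away from the owner $z'$. Both $z$ and $z'$ lie in $DV$, so the middle move has trivial label and $z'=d(z)$ for some $d\in D$. The owner map is injective and equivariant, so the second pair is the $d$-image of the first, and it is run in the opposite direction. The three moves can thus be replaced by the single move $(d,\id)$, contradicting minimality.
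\end{proof}

We say that a finite set $\Sigma\subset\HH$ \emph{brackets} $g\in\HH$ if for every $(\xi,x)$ there is $c\in\Sigma$ with $c_\xi(x)>g_\xi(x)$. By compactness and by symmetry under $x\mapsto-x$, there is then a \emph{margin} $\delta>0$ such that
\[
\min_{c\in\Sigma}c_\xi(x)+\delta\le g_\xi(x)\le\max_{c\in\Sigma}c_\xi(x)-\delta\qquad\text{for all }(\xi,x).
\]
A subset of $(0,1/2)$ is \emph{$\eta$-dense} if it meets every open subinterval of length $\eta$.

\begin{lem}\label{l.stairs}
\begin{enumerate}
\item For every non-empty open set $V\subset(0,1/2)$, some element of $\TT$ is coded in $V$.
\item For every finite set $S\subset\HH$ and every $\varepsilon>0$, there is $\eta>0$ with the following property. For each $\eta$-dense open set $V\subset(0,1/2)$, there are finite sets $\Sigma_s\subset\TT$, $s\in S$, such that $\Sigma_s$ brackets $s$, we have $\|c-s\|<\varepsilon$ for all $c\in\Sigma_s$, and the elements of $\bigcup_s\Sigma_s$ are coded in pairwise disjoint open subsets of $V$.
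\end{enumerate}
In particular, $\TT$ is dense in $\HH$.
\end{lem}

\begin{proof}
The idea is to replace a graph by a staircase. Let $g\in\HH$, and let $\mathcal Q,\mathcal P\subset V$ be disjoint non-empty finite sets of dyadic rationals. Call the connected components of $\R\setminus D\mathcal Q$ \emph{columns}, and assume that $g_\xi(M)$ meets $D\mathcal P$ for every column $M$ and every $\xi$. Choose $r(\xi,M)\in g_\xi(M)\cap D\mathcal P$, in a way that is $D$-equivariant and locally constant in $\xi$. This is possible because the stabilizer of a column has a clopen fundamental domain in $X$. Let $\ell$ be an upper bound for the distances from $r(\xi,M)$ to the endpoints of $M$.

Let $\kappa=2^{-N}$ be small. For $q\in D\mathcal Q$ and $p\in D\mathcal P$ with $|p-q|\le\ell$, consider the node
\[
\nu(q,p)=\big(q+\kappa(p-q),\ p+\kappa(q-p)\big).
\]
It is a dyadic point, and both its coordinates are increasing in $p$ and in $q$. For consecutive $q<q'$, join $\nu(q,p)$ to $\nu(q',p)$ by the graph of an increasing dyadic PL map, and call this a \emph{horizontal} arc. For consecutive $p<p'$, join $\nu(q,p)$ to $\nu(q,p')$ in the same way, by a \emph{vertical} arc. The group $D$ acts freely on $D\mathcal P$ and on $D\mathcal Q$, so the arcs can be chosen $D$-equivariantly. The horizontal arcs with a given $p$ form an increasing curve whose ordinates are within $\kappa\ell$ of $p$. The vertical arcs with a given $q$ form an increasing curve whose abscissas are within $\kappa\ell$ of $q$.

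We define the graph of $c_\xi$ as follows. For each column $M=(q,q')$, with $M'$ the next column, follow the horizontal arc from $\nu(q,r(\xi,M))$ to $\nu(q',r(\xi,M))$, and then the vertical arcs up to $\nu(q',r(\xi,M'))$. This defines an element $c\in\TT$. For small $\kappa$, the closed $\kappa\ell$-neighborhoods of the points of $D\mathcal P\cup D\mathcal Q$ are pairwise disjoint and contained in $DV$. Then $c$ is coded in $V$, with $\Gr^+$ the set of points of $\Gr(c)$ lying on horizontal arcs.

For (1), take $g=\id$, $\mathcal Q=\{q\}$ and $\mathcal P=\{p,p'\}$ with $p<q<p'$.

For (2), note that if all columns have length at most $\mu$, then $c_\xi(x)$ is within $\kappa\ell$ of $g_\xi(x')$ for some $x'$ with $|x-x'|\le\mu+\kappa\ell$. So $\|c-g\|$ is as small as we wish when $\mu$ and $\kappa$ are small. Given $\mu$, if $V$ is $\eta$-dense with $\eta$ small, we can choose $\mathcal Q$ so that the columns have lengths between $\mu/10$ and $\mu$. The lengths of their images under the maps $g_\xi$ are then bounded below independently of $V$, so that $\mathcal P$ can be chosen as required if $\eta$ is small enough. Hence $g$ can be approximated to any given precision by an element of $\TT$ coded in $V$, provided that $\eta$ is small in terms of $g$ and the precision.

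By compactness, there is a finite set of box elements $e$ with $\|e-\id\|<\varepsilon/2$ which brackets $\id$, with some margin $\delta<\varepsilon/2$. Let $\Sigma_s$ consist of approximations of the products $es$ with error less than $\delta$. These can be coded in pairwise disjoint subsets of $V$, since an $\eta$-dense open set contains any finite number of pairwise disjoint $3\eta$-dense open sets.
\end{proof}

Our next goal is to extend Theorem~\ref{t.rigid} to arbitrary elements of $\HH$, up to a prescribed error.

\begin{prop}\label{p.bracket}
Suppose that $\Sigma\subset\TT$ brackets $g\in\HH$. Then there is a finitely generated subgroup $K\le\HH$, containing $\TT$ and $g$, such that for every action of $K$ and every $y\in\R$ we have
\[
\min_{c\in\Sigma}c(y)\le g(y)\le\max_{c\in\Sigma}c(y).
\]
\end{prop}

\begin{proof}
By Lemmas~\ref{l.pingpong} and~\ref{l.stairs}, there is a finite set $\Sigma_0\subset\TT$ which brackets $\id$ and admits a $\langle\Sigma_0\rangle$-free interval $I_0$. By Theorem~\ref{t.rigid}, we have $\fix(\Sigma_0)=\fix(\TT)$ in every action of $\TT$.

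We first treat a box element $f^E$, with box $E\times L$ as in Lemma~\ref{l.frag}. We assume that $E$ is small enough that $E\times L^+$ is a box, for some interval $L^+$ containing $L\cup\overline{I_0}$ in its interior. We claim that $f^E$ belongs to a finitely generated group containing $\TT$, all of whose actions have the following property.
\begin{itemize}
\item[$(*)$] The element $f^E$ fixes $\fix(\TT)$ pointwise. Moreover, let $O$ be a component of $\R\setminus\fix(\TT)$, and let $\xi$ and $h:O\to\R$ be given by Theorem~\ref{t.rigid}. Then for every $y\in O$, the points $h(y)$ and $h(f^E(y))$ are equal, or lie in the same interval $dL$ with $d^{-1}\xi\in E$.
\end{itemize}
The intervals $dL$ with $d^{-1}\xi\in E$ are pairwise disjoint. We denote their union by $\mathcal L$.

Let $k$ be a dyadic PL map supported in $L$, which moves all interior points of $L$ to the right, and which sends the minimum of the support of $f$ beyond its maximum. Then $fk$ also moves all interior points of $L$ to the right. As $k^E\in\TT$ satisfies $(*)$, it is enough to prove the claim for $a=(fk)^E$. Take a dyadic PL map $m$ supported in $L^+$ with $m(L)\subset I_0$. The maps $mkm^{-1}$ and $mfkm^{-1}$ are conjugate by a homeomorphism $\psi$ supported in $m(L)$. If $\widehat\psi$ is the corresponding bending for $\langle\Sigma_0\rangle$, then
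\[
a=vk^Ev^{-1},\qquad\text{where }v=(m^E)^{-1}\,\widehat\psi\,m^E.
\]
Consider any action of $\langle\TT,\widehat\psi\rangle$. Since $\widehat\psi$ centralizes $\Sigma_0$, the element $v$ preserves $\fix(\TT)$ and permutes the components $O$. The element $k^E$ fixes $\fix(\TT)$ pointwise. It also has fixed points accumulating on both ends of each $O$, namely the endpoints of the compact intervals $h^{-1}(x)$ for $x\notin\mathcal L$. So $a$ has these two properties as well.

Now let $(p,q)$ be a component of $O\setminus\fix(a)$. We have just seen that $p,q\in O$. Put $x_-=h(p)$ and $x_+=h(q)$. It remains to show that if $x_-<x_+$, then both points lie in the same interval of $\mathcal L$.

If $x_-\notin\mathcal L$, choose a box element $t\in\TT$ supported away from $D(E\times L)$, with $t_\xi(x_-)\in(x_-,x_+)$. Then $t$ commutes with $a$, so $t(p)$ is a fixed point of $a$ lying in $(p,q)$, which is absurd. Thus $x_-\in\mathcal L$, and similarly $x_+\in\mathcal L$.

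Suppose that $x_-\in dL$ and $x_+\in d'L$ with $d\ne d'$. Take a clopen partition $E=E_1\sqcup E_2$ separating $d^{-1}\xi$ from $d'^{-1}\xi$. Set $t=k_1^{E_1}k_2^{E_2}$, where the $k_i$ are dyadic PL maps supported in $L^+$ with $k_i(L)\cap L=\emptyset$, and their directions are chosen so that $t_\xi$ moves both $x_-$ and $x_+$ to the right. As $dL^+$ and $d'L^+$ are disjoint, we get $p<t(p)<q<t(q)$. The element $b=tat^{-1}$ commutes with $a$, because their supports in $X\times\R$ are disjoint, and $(t(p),t(q))$ is a component of $O\setminus\fix(b)$. So the points $b^n(q)$, $n\in\Z$, are fixed by $a$ and accumulate on $t(p)\in(p,q)$. This is again absurd, and the claim is proved.

Let $\delta$ be a margin for $\Sigma$ and $g$. Take $\mu=2^{-n}<\min(\delta,1)/4$, and $t\in\TT$ with $\|g-t\|<\mu/8$. Write $gt^{-1}=g_1g_2$ as in Lemma~\ref{l.frag}, subdividing the clopen sets so that the claim applies to all the box elements involved. Let $K$ be generated by $\TT$ and the finitely many groups given by the claim, and consider an action of $K$. If $y\in\fix(\TT)$, then $g$ and all elements of $\Sigma$ fix $y$. If $y\in O$, then $(*)$ and the disjointness of the boxes give $|h(g_i(y))-h(y)|<\mu$. Hence $|h(g(y))-g_\xi(h(y))|<3\mu<\delta$. Since $h(c(y))=c_\xi(h(y))$ for $c\in\Sigma$ and $h$ is non-decreasing, the inequalities follow.
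\end{proof}

To make an admissible set positive somewhere in $X\times\R$, we will blow up. Let $\Pi$ be a countable group, $\rho:\Pi\to\HH$ a homomorphism, and $\omega:\Pi\to\homeo_+([0,1])$ another one, which we extend to $[-1,1]$ by odd symmetry. Let $\Delta\subset\R$ be a countable dense set, invariant under $D$ and under all the maps $\rho(g)_\xi$. Any given point belongs to such a set, since these maps have only countably many restrictions to each compact interval. Replace each $z\in\Delta$ by an interval $\{z\}\times[-1,1]$. On the resulting line, let $d\in D$ and $\beta(g)_\xi$ act as $d$ and $\rho(g)_\xi$ outside the inserted intervals, and on these intervals by
\[
d(z,s)=(d(z),\pm s),\qquad \beta(g)_\xi(z,s)=\big(\rho(g)_\xi(z),\,\omega(g)(s)\big).
\]
Here the sign is $+$ if $d$ preserves the orientation, and $-$ otherwise. We identify the new line with $\R$ by an increasing $D$-equivariant homeomorphism, and obtain a homomorphism $\beta:\Pi\to\HH$. Let $\pi:\R\to\R$ be the map collapsing the inserted intervals, and write $U^*=\pi^{-1}(U)$.

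\begin{rem}\label{r.blowup}
The map $\pi$ is a continuous, non-decreasing, $D$-equivariant surjection, and the following hold.
\begin{enumerate}
\item We have $\pi\circ\beta(g)_\xi=\rho(g)_\xi\circ\pi$. In particular $\ker\beta\le\ker\rho$.
\item The point $\beta(g)_\xi(x)$ depends on $\xi$ only through $\rho(g)_\xi(\pi(x))$.
\item If $\rho(g)$ is coded in $V$, then $\beta(g)$ is coded in $V^*$. Indeed, we can pull back the partition of $\Gr(\rho(g))$, because a pair in $\Gr(\beta(g))$ is determined by its projection and either of its coordinates.
\item If $\rho$ is injective on $C\le\Pi$ and $U$ is $\rho(C)$-free, then $U^*$ is $\beta(C)$-free. Indeed, an element of $\widehat{\beta(C)}$ with label $\beta(c)$ covers an element $(f,\rho(c))$ of $\widehat{\rho(C)}$, and acts on the coordinate $s$ by $\pm\omega(c)$, according to the orientation of $f$. If $f$ maps a point of $U$ into $U$, then $f$ is the identity near that point and $c=\id$.
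\end{enumerate}
\end{rem}

A blown-up copy of $\TT$ together with one more element, which we need to control on a small interval only, can generate as large a group as we like.

\begin{lem}\label{l.absorb}
Let $\beta:\TT\to\HH$ be a homomorphism and $\pi:\R\to\R$ a continuous, non-decreasing, $D$-equivariant map. Assume that they satisfy \textup{(1)} and \textup{(2)} of Remark~\ref{r.blowup}, with $\rho$ the inclusion. Let $J\subset(0,1/2)$ be an open interval and $K\le\HH$ a finitely generated subgroup. Then there is $u\in\homeo_+(J^*)$ such that $K\le\langle\beta(\TT),w\rangle$ for every $w\in\HH$ satisfying $w_\xi|_{J^*}=u$ for all $\xi$.
\end{lem}

\begin{proof}
Fix an open interval $J_0$ with dyadic endpoints and closure in $J$. Recall that the group $\homeo_c(J_0^*)$ of compactly supported homeomorphisms is perfect. We first show that the group $N$ generated by $\beta(\TT)$ and the constant elements $f^X$, $f\in\homeo_c(J_0^*)$, is all of $\HH$.

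Let $E\subset X$ be clopen. Put $t=k^{X\setminus E}$, where $k$ is a dyadic PL map compactly supported in $J$ with $k(J_0)\cap J_0=\emptyset$. For $\xi\in E$, the map $\beta(t)_\xi$ restricts to a homeomorphism $\theta$ of $J_0^*$ which does not depend on $\xi$. For $\xi\notin E$, it sends $J_0^*$ to a disjoint subinterval of $J^*$. Therefore
\[
\big[f_1^X,\ \beta(t)(\theta^{-1}f_2\theta)^X\beta(t)^{-1}\big]=[f_1,f_2]^E\qquad\text{for all }f_1,f_2\in\homeo_c(J_0^*),
\]
and so $f^E\in N$ for all $f\in\homeo_c(J_0^*)$. Next, let $f^E$ be any box element, with box $E\times L$. After subdividing $E$, we may assume that $E\times L^+$ is a box, where $L^+$ contains $\pi(L)\cup\overline{J_0}$ in its interior. Let $k$ be a dyadic PL map supported in $L^+$ with $k(\pi(L))\subset J_0$. Then $\beta(k^E)$ sends $E\times L$ into $E\times J_0^*$ by a map which does not depend on $\xi\in E$, so it conjugates $f^E$ into $N$. By Lemma~\ref{l.frag}, we get $N=\HH$.

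Consequently, $K$ lies in the group generated by $\beta(\TT)$ and finitely many commutators $[f_i,f_i']^X$, with $f_i,f_i'\in\homeo_c(J_0^*)$ and $1\le i\le m$. Take a compact interval $L=[l,l']\subset J$. In its interior, take open intervals $J_1<\dots<J_{2m}$ with dyadic endpoints and disjoint closures. We will choose $u=u_1\cdots u_{2m}$ with $u_j\in\homeo_c(J_j^*)$. Any $w$ as in the statement then has the form $u^Xw'$, where $w'$ is trivial on $X\times DJ^*$.

There is $t_0\in\TT$ which is trivial on $X\times L$ and sends $X\times(\R\setminus DJ)$ into $X\times DJ$. To see this, write $J=(x_0,x_1)$. Let $E_0$ be a clopen fundamental domain for the reflection at $0$, and $k_0$ a dyadic PL map supported in $[-l,l]$ which sends $[-x_0,x_0]$ into $(x_0,l)$. Then $t_0$ is the product of $k_0^{E_0}$ and of the analogous element for the reflection at $1/2$.

For each $i$, choose a dyadic PL map $k_i$ supported in $L$, such that $k_i(J_{2i})=J_{2i-1}$ and such that $k_i(J_j)$ misses $J_1\cup\dots\cup J_{2m}$ for $j\neq 2i$. Put $\tau_i=\beta(k_i^Xt_0)$. Then $u^X$ and $\tau_iu^X\tau_i^{-1}$ are supported in $X\times DL^*$, while $\tau_iw'\tau_i^{-1}$ is supported in $X\times(DJ^*\setminus DL^*)$ and $w'$ is supported outside $X\times DJ^*$. It follows that
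\[
[w,\tau_iw\tau_i^{-1}]=[u^X,\tau_iu^X\tau_i^{-1}]=[u_{2i-1},\theta_iu_{2i}\theta_i^{-1}]^X,
\]
where $\theta_i:J_{2i}^*\to J_{2i-1}^*$ is the restriction of $\tau_i$, which does not depend on $\xi$. Some constant element of $\beta(\TT)$ maps $J_{2i-1}^*$ onto $J_0^*$. We choose $u_{2i-1}$ and $u_{2i}$ so that it conjugates the last commutator to $[f_i,f_i']^X$.
\end{proof}

We come to the inductive step. A triple $(A,B,C)$ of subgroups of $\HH$ is \emph{flexible} if $A$ and $B$ are finitely generated, $C\le A\cap B$, and there are a $C$-free interval $I$ and a constant element $\chi$, trivial on $I$, such that
\[
\TT\le A\qquad\text{and}\qquad\chi\TT\chi^{-1}\le B.
\]
To such a triple we associate the abstract amalgamated product $\Pi=A*_CB$, with the homomorphism $\rho:\Pi\to\HH$ given by the two inclusions.

\begin{prop}\label{p.step}
Let $(A,B,C)$ be a flexible triple and $F\subset A*_CB$ a finite non-empty set. Then there are a flexible triple $(A',B',C')$ and an epimorphism $A*_CB\to A'*_{C'}B'$ which embeds $A$ in $A'$ and sends $F$ to a settled set.
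\end{prop}

\begin{proof}
If $F$ is not admissible, we keep the same triple. So assume that $F$ is positive at some point for some action of $\Pi=A*_CB$.

We begin by blowing up. Let $Q$ be the image of $\Pi$ in $\homeo_+(\R)\times\HH$ under this action and $\rho$. The group $C$ embeds in $Q$. Moreover, $Q$ has a left-order in which the elements of $F$ are positive: first compare the images of the given point, and break ties with a left-order on its stabilizer. The lexicographically ordered set $Q\times\Q$ is isomorphic to $\Q$, and we identify its completion with $(0,1)$. Left multiplication on $Q$ gives a homomorphism $\omega:\Pi\to\homeo_+([0,1])$. The sets $\{q\}\times\Q$ span pairwise disjoint open intervals $W_q$ with dense union, and $\omega(g)(W_q)=W_{gq}$. Every $f\in F$ moves $W_{\id}$ to the right.

If there is a point $(\xi_0,x_0)$ with $\rho(f)_{\xi_0}(x_0)\ge x_0$ for all $f\in F$, choose $\Delta$ containing $x_0$. Otherwise, choose any $\Delta$. Let $\beta$ be the corresponding blow-up of $\rho$. In the first case, all the elements of $\beta(F)$ move the points of $\{\xi_0\}\times(\{x_0\}\times W_{\id})$ to the right. In the second case, every point of $X\times\R$ is moved to the left by some element of $\beta(F)$, and by compactness the amount is bounded below.

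Let $S_A$ and $S_B$ be finite symmetric generating sets of $A$ and $B$, and write each $f\in F$ as a word in $S=S_A\cup S_B\subset\Pi$. Given finite sets $\Sigma_s\subset\TT$ for $s\in S$, let $\Sigma(f)\subset\TT$ be the set of products obtained from the word for $f$ by replacing each letter $s$ with an element of $\Sigma_s$. By uniform equicontinuity, there is $\varepsilon>0$ such that, whenever $\|c-\beta(s)\|<\varepsilon$ for all $s\in S$ and $c\in\Sigma_s$, one of the following holds.
\begin{itemize}
\item[(I)] Some point of $X\times\R$ is moved to the right by all elements of $\bigcup_{f\in F}\Sigma(f)$.
\item[(II)] For every point of $X\times\R$, there is $f\in F$ such that all elements of $\Sigma(f)$ move it to the left.
\end{itemize}
Let $\eta$ be given by Lemma~\ref{l.stairs} for $\beta(S)$ and $\varepsilon$.

Next we enlarge the edge group. The intervals $\{z\}\times(\pm W_q)$ which lie in $(0,1/2)$ have dense union in $(0,1/2)$. Each of them is $\beta(C)$-free, because $C$ permutes the $W_q$ freely. Choose pairwise disjoint open intervals $U_1,\dots,U_n$, each contained in one of these, so that every open subinterval of $(0,1/2)$ of length $\eta$ contains some $U_i$. We can shrink them so that their union is $\beta(C)$-free. Indeed, suppose that an element of $\widehat{\beta(C)}$ maps a subinterval of $U_i$ into $U_j$, with $i\neq j$. Take two disjoint open intervals in this subinterval, and replace $U_i$ by the first one and $U_j$ by the image of the second one. Since the old $U_i$ was free, no $\widehat{\beta(C)}$-orbit meets both new intervals. After doing this for each pair of indices, $V=\bigcup U_i$ is $\eta$-dense and $\beta(C)$-free.

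The set $\pi(V)$ is finite, and each $\widehat C$-orbit meets $I$ at most once. So some open interval $I_0\subset I$ misses the $\widehat C$-orbits of the points of $\pi(V)$. By Remark~\ref{r.blowup}, the disjoint union $V\cup I_0^*$ is $\beta(C)$-free. Let the sets $\Sigma_s$, bracketing $\beta(s)$, be given by Lemma~\ref{l.stairs} for this $V$, and put
\[
C_1=\big\langle\beta(C),\ \textstyle\bigcup_{s\in S}\Sigma_s\big\rangle.
\]
By Lemma~\ref{l.pingpong}, the interval $I_0^*$ is $C_1$-free. Let $K_A\le\HH$ be generated by the groups that Proposition~\ref{p.bracket} provides for $\beta(s)$ and $\Sigma_s$, as $s$ runs over $S_A$. Define $K_B$ in the same way from $S_B$. Both groups are finitely generated and contain $\TT$.

We now choose a bending that brings $K_A$ and $K_B$ into the vertex groups. Take pairwise disjoint open intervals $V_1,V_2,J,I_1\subset I_0$, and disjoint open intervals $J_1,J_2\subset J$. For $i=1,2$, let $t_i\in\TT$ be coded in $V_i$, and consider the elements $a_i=t_i\in A$ and $b_i=\chi t_i\chi^{-1}\in B$ of $\Pi$. Since $\chi$ is trivial on $DI$, the elements $\rho(a_i)$ and $\rho(b_i)$ are both coded in $V_i$, they agree on $X\times J$, and they map this set into $X\times DV_i$. By Remark~\ref{r.blowup}, the map $\beta(a_i^{-1}b_i)_\xi$ restricts to a homeomorphism $\theta_i$ of $J_i^*$ which does not depend on $\xi$.

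Apply Lemma~\ref{l.absorb} to $\beta|_\TT$, $\pi$, $J_1$ and $K_A$, to get $u_1\in\homeo_+(J_1^*)$. Apply it again to $t\mapsto\beta(\chi t\chi^{-1})$, $\chi^{-1}\circ\pi$, $J_2$ and $K_B$, to get $u_2\in\homeo_+(J_2^*)$. (The preimage of $J_2$ under $\chi^{-1}\circ\pi$ is still $J_2^*$.) Let $\psi\in\homeo_+(J^*)$ be equal to $u_1^{-1}\theta_1$ on $J_1^*$, to $\theta_2u_2^{-1}$ on $J_2^*$, and to the identity elsewhere. Let $\lambda=\widehat\psi$ be the corresponding bending for $C_1$. It centralizes $C_1$ and is trivial on $V_1^*$, $V_2^*$ and $I_1^*$. Put $a=\beta(a_2)$, $b=\lambda\beta(b_1)\lambda^{-1}$, and
\[
A'=\langle\beta(A),b\rangle,\qquad B'=\langle\lambda\beta(B)\lambda^{-1},a\rangle,\qquad C'=\langle C_1,a,b\rangle.
\]
As $\beta(b_i)$ maps $X\times J^*$ into $X\times DV_i^*$, where $\lambda$ is trivial, we see that for every $\xi$
\begin{align*}
\beta(a_1)^{-1}\lambda\,\beta(b_1)\lambda^{-1}&\in A'&&\text{acts on $J_1^*$ as }\theta_1\psi^{-1}=u_1,\\
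\lambda^{-1}\beta(a_2)^{-1}\lambda\,\beta(b_2)&\in\lambda^{-1}B'\lambda&&\text{acts on $J_2^*$ as }\psi^{-1}\theta_2=u_2.
\end{align*}
Therefore $K_A\le A'$ and $\lambda K_B\lambda^{-1}\le B'$. In particular, $\TT\le A'$ and $\lambda\TT\lambda^{-1}\le B'$. Since $\lambda$ centralizes $\beta(C)$ and the sets $\Sigma_s\subset\TT$, we deduce that $C'\le A'\cap B'$. The elements $b$ and $a$ are coded in $V_1^*$ and $V_2^*$ respectively, so $I_1^*$ is $C'$-free by Lemma~\ref{l.pingpong}. Thus $(A',B',C')$ is flexible, with interval $I_1^*$ and constant element $\lambda$.

The embeddings $\beta:A\to A'$ and $\lambda\beta(\cdot)\lambda^{-1}:B\to B'$ agree on $C$ and send it into $C'$. So they define a homomorphism $\Pi\to\Pi'=A'*_{C'}B'$. It is onto. Indeed, $a$ and $b$ lie in $C'$, so in $\Pi'$ the extra generator $b$ of $A'$ is the image of $b_1\in B$, and the extra generator $a$ of $B'$ is the image of $a_2\in A$.

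It remains to see that the image of $F$ is settled. Consider an action of $\Pi'$, and let $\Pi$ act through it. We apply Proposition~\ref{p.bracket} to the actions of $K_A\le A'$ and of $K_B\cong\lambda K_B\lambda^{-1}\le B'$. The sets $\Sigma_s$ lie in $C'$ and are centralized by $\lambda$, so they act in the same way on the two sides. We obtain
\[
\min_{c\in\Sigma_s}c(y)\le s(y)\le\max_{c\in\Sigma_s}c(y)\qquad\text{for all $s\in S$ and $y\in\R$.}
\]
In particular, every fixed point of $\TT\le A'$ is a global fixed point. Composing these inequalities gives
\begin{equation}\label{e.words}
\min_{c\in\Sigma(f)}c(y)\le f(y)\le\max_{c\in\Sigma(f)}c(y)\qquad\text{for all $f\in F$ and $y\in\R$.}
\end{equation}
Let $y$ be a point which is not a global fixed point. Let $\xi$ and $h$ be given by Theorem~\ref{t.rigid} for the component of $\R\setminus\fix(\TT)$ containing $y$.

In case (II), there is $f\in F$ such that $h(c(y))=c_\xi(h(y))<h(y)$ for all $c\in\Sigma(f)$. Then $f(y)<y$ by \eqref{e.words}. So the image of $F$ is not admissible.

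In case (I), the points of $X\times\R$ moved to the right by all elements of $\bigcup_f\Sigma(f)$ form a non-empty open set, which is invariant under the translations in $D$. These act minimally on $X$, so the set meets $\{\xi\}\times\R$. As $\TT$ acts minimally on this line, the set contains $(\xi,h(t(y)))$ for some $t\in\TT$. By \eqref{e.words}, $F$ is positive at $t(y)$. So the image of $F$ is unavoidable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Every countable left-orderable group embeds in a finitely generated left-orderable group $\Lambda$ (see for instance Darbinyan and Steenbock \cite{DS}). Using a dynamical realization, we embed $\Lambda$ in $\homeo_+([0,1/2])$, and hence in $\HH$ as a group of constant elements. The triple
\[
(A_0,B_0,C_0)=(\langle\TT,\Lambda\rangle,\TT,\{\id\})
\]
is flexible, with $I=(0,1/2)$ and $\chi=\id$. Let $F_1,F_2,\dots$ enumerate the finite non-empty subsets of the finitely generated group $\Pi_0=A_0*B_0$. Applying Proposition~\ref{p.step} repeatedly, we obtain flexible triples $(A_n,B_n,C_n)$ and epimorphisms
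\[
\Pi_0\to\Pi_1\to\Pi_2\to\cdots,\qquad\Pi_n=A_n*_{C_n}B_n,
\]
such that $A_0$ embeds in every $A_n$ and the image of $F_n$ in $\Pi_n$ is settled. Let $\rho_n:\Pi_0\to\Pi_n\to\HH$ be the composition with the natural homomorphism. It is injective on $A_0$.

Fix a non-principal ultrafilter on the positive integers, and let $G$ be the image of $\Pi_0$ in the corresponding ultrapower of $\HH$ under the sequence $(\rho_n)$. Then $G$ is finitely generated and contains a copy of $A_0$. It is left-orderable, since an ultrapower of a left-ordered group is left-ordered. The map $\Pi_0\to G$ factors through each $\Pi_n$, because $\rho_m$ does for all $m\ge n$. Hence every finite non-empty subset of $G$ is settled. By Remark~\ref{r.settled}, the action of $G$ on $\LO(G)$ is minimal, and every non-trivial action of $G$ on the line is faithful.

If $\LO(G)$ had an isolated point, it would be finite by minimality and compactness. By Tararin's classification (see \cite{DNR}), $G$ would then be solvable. This is impossible, as $\TT$ contains Thompson's group of dyadic PL homeomorphisms of $[0,1/2]$. So $\LO(G)$ is a Cantor set.
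\end{proof}

We close with a comment on what the method does not give. The group $G$ is produced by a limiting process, with new relations imposed for one finite subset after another. We do not know whether a non-trivial finitely presented group can act minimally on its space of left-orders. Also, although $G$ has no proper non-trivial left-orderable quotient, the construction gives no control on its other quotients, and we do not know whether there is a finitely generated simple example.

\end{document}
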